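\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Typ}{\mathsf{Typical}}
\newcommand{\Reg}{\mathsf{Regular}}
\newcommand{\Low}{\mathsf{Low}}

\title[Stability and chaos via log-concavity]{The onset of chaos in dynamical last passage percolation: a short proof via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ground state of a disordered system is fragile when very different configurations have almost the same energy. To prove that it is stable, one must show that such near ties are rare. In Brownian last passage percolation under Ornstein--Uhlenbeck dynamics, Ganguly and Hammond proved that a geodesic of length $n$ passes from stability to chaos at time $n^{-1/3+o(1)}$. We give a short proof of their theorem, in which the only integrable input is the tail behaviour of the largest GUE eigenvalue. Near ties are controlled by conditioning on the geodesic: the remaining noise is then log-concave, and the cost of a detour is a concave function of it. No Brownian Gibbs resampling, twin peaks estimate, analysis of slender excursions or bound on transversal fluctuation is needed. We obtain a stronger statement: by time $t=\tau n^{-1/3}$, with $\tau\le1$, the expected fraction of the geodesic that has moved is at most $\tau^{1/2}$ times a power of $\log(e/t)$.
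\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In many disordered systems, the state seen at zero temperature solves an optimization problem with random data. If the data are slightly altered, the optimizer may barely move, or it may be replaced by an unrelated configuration. The second behaviour is called \emph{chaos}. A basic problem is to find the size of perturbation at which it begins.

For Boolean functions, problems of this kind belong to the theory of noise sensitivity begun in \cite{BKS}, which led to the sharp threshold for planar critical percolation in \cite{GPS}. For Gaussian disorder, Chatterjee \cite{Chatterjee} showed that chaos of the optimizer is equivalent to unusually small variance of the optimal value. This gives a time by which chaos has set in. Stability before that time needs a separate argument, such as the one found for the top eigenvector of a Wigner matrix in \cite{BLZ}.

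For planar directed paths of length $n$, the threshold $n^{-1/3}$ was predicted in \cite{dSB}. Ganguly and Hammond \cite{GH} proved it, up to a subpolynomial factor, for Brownian last passage percolation. Their proof of stability classifies the excursions between the old and new geodesics as short, long and slender, or long and wide. It draws on the companion paper \cite{GHstatic} for the regularity of geodesics, for the low energy of slender paths, and for the rarity of \emph{twin peaks} in energy profiles. The last estimate rests on the Brownian comparison theory of \cite{CHH}. Related questions for lattice models are treated in \cite{ADS,AHT}.

Bhatia \cite{BhatiaDL} has recently removed the subpolynomial factor, showing that the overlap fraction at time $\tau n^{-1/3}$ tends to one as $n\to\infty$ and then $\tau\to0$. He treats each excursion at its own scale, using the concentration estimate of \cite{BhatiaTraces}. His argument retains the three kinds of excursion, and imports the short excursion analysis of \cite{GH}, the narrow tube mechanism of \cite{GHstatic} and a twin peaks estimate from \cite{BhatiaSwitches}.

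In this article we prove the theorem of \cite{GH} without any of this geometric theory. We use the tails of the largest GUE eigenvalue, the uniqueness of the geodesic, and three textbook inequalities for Gaussian vectors. The rest of the introduction defines the model and states the result.

\subsection{Brownian last passage percolation [LPP]}
Let $B=(B_k)_{k\in\Z}$ be independent standard two-sided Brownian motions. For points $p=(x,i)$ and $q=(y,j)$ of $\R\times\Z$, write $p\le q$ if $x\le y$ and $i\le j$. A list $x=z_i\le z_{i+1}\le\dots\le z_{j+1}=y$ determines a \emph{staircase} $\pi$ from $p$ to $q$. It runs along the segments $[z_k,z_{k+1}]\times\{k\}$ and climbs vertically from each to the next. Its \emph{energy} is
\[
E(\pi)=\sum_{k=i}^j\big(B_k(z_{k+1})-B_k(z_k)\big).
\]
The maximum energy is denoted by $M(p,q)$, and a maximizer is a \emph{geodesic}. For the journey from $(0,0)$ to $(n,n)$, where $n\ge1$ is an integer, we write $M_n$ for the maximum and $\Gamma_n$ for the geodesic. This geodesic is almost surely unique \cite[Lemma B.1]{Patch}.

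\subsection{The dynamics}
Under the stationary Ornstein--Uhlenbeck dynamics, the environments at times zero and $t$ have the joint law
\[
(B^0,B^t)\overset{d}{=}\big(B,\;e^{-t}B+(1-e^{-2t})^{1/2}B'\big),
\]
where $B'$ is an independent copy of $B$. A superscript indicates the environment in use. If $z^0$ and $z^t$ are the lists of $\Gamma^0_n$ and $\Gamma^t_n$, the \emph{overlap} of these geodesics is
\[
\Ov_n(t)=\sum_{k=0}^n\big|[z^0_k,z^0_{k+1}]\cap[z^t_k,z^t_{k+1}]\big|\in[0,n].
\]
We always write $t=\tau n^{-1/3}$. The letters $c$ and $C$ denote positive absolute constants whose values may change.

\subsection{Main result}
Here is the theorem to be proved.

\begin{theorem}[Ganguly and Hammond {\cite[Theorem 1.3]{GH}}]\label{t.gh}
\leavevmode
\begin{enumerate}
\item There are $d\in(0,1)$ and $n_0\in\mathbb N$ with the following property. For each $\lambda>0$ there is $h>0$ such that
\[
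\PP\big(n^{-1}\Ov_n(t)\ge d\big)\ge1-2(\log n)^{-\lambda}
\]
whenever $n\ge n_0$ and $0\le t\le n^{-1/3}\exp\{-h(\log\log n)^{68}\}$.
\item There is $D>0$ such that, whenever $n^{-1/3}<t\le1$,
\[
\PP\big(n^{-1}\Ov_n(t)\le D\tau^{-1/2}\big)\ge1-\tau^{-1/2}.
\]
\end{enumerate}
\end{theorem}

We will deduce it from two bounds on the mean overlap.

\begin{theorem}\label{t.mean}
There is a constant $C$ such that, for every $n\ge1$,
\begin{enumerate}
\item $\EE\big[1-n^{-1}\Ov_n(t)\big]\le C\tau^{1/2}\big(\log(e/t)\big)^{54}$ if $0<t\le n^{-1/3}$;
\item $\EE\big[n^{-1}\Ov_n(t)\big]\le C\tau^{-1}$ if $0<t\le1$.
\end{enumerate}
\end{theorem}

The second bound is known \cite{Chatterjee,GH}, and we include its brief proof. The first shows that Theorem~\ref{t.gh}(1) holds for every $d\in(0,1)$, and on the longer time range $t\le n^{-1/3}(\log n)^{-h}$. We have not optimized the exponent $54$. Because of the logarithmic factor, Theorem~\ref{t.mean} does not recover the result of \cite{BhatiaDL} at fixed small $\tau$.

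\section{The time-scale of chaos, and a sketch of the argument}

This section is a guide, and no later proof depends on it.

\subsection{Two energy scales}
Consider a journey of width $L$ that visits $N\le n+1$ levels. Its maximum energy fluctuates on the scale $L^{1/2}N^{-1/6}$, and the dynamics changes it by about $(tL)^{1/2}$. The ratio of the second scale to the first is at most of order $\tau^{1/2}$, whatever the size and slope of the journey. Suppose that the cost of avoiding the geodesic lives on the first scale and has a bounded density near zero. Then a given portion of the geodesic should move with probability about $\tau^{1/2}$ at most. Two steps make this precise.

\subsection{The static step: near ties are rare}
Condition on the geodesic and on the noise along it. The remaining noise is Gaussian, restricted to a convex set. The least cost $G$ in any family of detours is a concave function of this noise, so $s\mapsto\PP(G\ge s)$ is log-concave. Hence $G$ is rarely much smaller than $s$, provided that it exceeds $s$ with a probability that is not extremely small. We supply this weak lower bound by asking a single GUE eigenvalue to be low. The distance between the detour and the geodesic plays no role.

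\subsection{The dynamic step: one block at a time}
To see whether the geodesic moves at horizontal coordinate $x$, we divide the plane into vertical blocks whose widths double with the distance from $x$, and update the blocks in turn. If one update moves the geodesic at $x$, then the old and new geodesics share no horizontal segment between $x$ and the block. Re-optimizing the new geodesic inside the block, for the old noise, gives a cheap path that still avoids the old geodesic on this stretch. The static step shows that this is unlikely.

\subsection{Relation to earlier methods}
The idea of turning the new geodesic into a near-optimal \emph{proxy} in the old environment is due to \cite{GH}. So is the lattice approximation that we use, and the comparison of the noise off the geodesic with fresh noise by a correlation inequality comes from \cite{GHstatic,GH}. Forcing a region to have low energy is in the spirit of the barrier events of \cite{BSS}. The Gaussian tail bound for the change in maximum energy in Lemma~\ref{l.proxy}, obtained by rotating the noise, appears in \cite[Theorem 5]{BhatiaTraces}; comparisons at the scale of each excursion are central to \cite{BhatiaDL}. Log-concavity has been applied to the regularity of line ensembles in \cite{Wu}. What we add is the use of log-concavity conditionally on the geodesic, and the block decomposition that allows it to be applied to the dynamics.

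\subsection{Plan of the paper}
Section~\ref{s.inputs} records the inputs and passes to a lattice model. Section~\ref{s.super} proves Theorem~\ref{t.mean}(2). Section~\ref{s.static} carries out the static step. Section~\ref{s.sub} carries out the dynamic step and completes the proofs.

\section{Inputs: Gaussian inequalities, GUE tails and a lattice approximation}\label{s.inputs}

\subsection{Three inequalities}
Let $Y$ be a finite vector of independent centred Gaussian variables. Call a set \emph{decreasing} if it is preserved by lowering coordinates.
\begin{itemize}
\item \emph{Concentration} \cite[Theorem 5.6]{BLM}. If the coordinates of $Y$ have unit variance and $f$ is $\kappa$-Lipschitz, then $\PP(|f(Y)-\EE f(Y)|\ge s)\le2e^{-s^2/(2\kappa^2)}$ for $s>0$.
\item \emph{Harris' inequality} \cite[Theorem 2.15]{BLM}. If $K$ and $K'$ are decreasing Borel sets, then $\PP(Y\in K\cap K')\ge\PP(Y\in K)\,\PP(Y\in K')$.
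\item \emph{Pr\'ekopa's inequality} \cite{Prekopa}. If $K,K',K''$ are closed convex sets, $\alpha\in(0,1)$ and $K''\supseteq(1-\alpha)K+\alpha K'$, then $\PP(Y\in K'')\ge\PP(Y\in K)^{1-\alpha}\,\PP(Y\in K')^{\alpha}$.
\end{itemize}

\subsection{One-point tails}
For $p=(x,i)\le q=(y,j)$, put $L=y-x$ and $N=j-i+1$, and set
\[
\mu(p,q)=2(LN)^{1/2},\qquad\sigma(p,q)=L^{1/2}N^{-1/6}.
\]
Let $\Lambda_N$ be the largest eigenvalue of an $N\times N$ GUE matrix with entries of unit variance, and let $\chi_N=N^{1/6}(\Lambda_N-2N^{1/2})$. By \cite{Baryshnikov,GTW}, $M(p,q)$ has the law of $L^{1/2}\Lambda_N$. That is,
\begin{equation}\label{e.gue}
M(p,q)\overset{d}{=}\mu(p,q)+\sigma(p,q)\,\chi_N.
\end{equation}

\begin{lemma}\label{l.tails}
For all $N\ge1$ and $u\ge1$,
\[
\PP(|\chi_N|\ge u)\le Ce^{-cu}\qquad\text{and}\qquad\PP(\chi_N\le-u)\ge e^{-Cu^3}.
\]
\end{lemma}

\begin{proof}
Ledoux and Rider \cite[Theorems 1 and 4]{LR} prove that $\PP(|\chi_N|\ge u)\le Ce^{-cu^{3/2}}$ for $u\le2N^{2/3}$, and that $\PP(\chi_N\le-u)\ge ce^{-Cu^3}$ for $u\le cN^{2/3}$. We need only extend the ranges, using the classical bound $0\le\EE\Lambda_N\le C_0N^{1/2}$.

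The eigenvalue $\Lambda_N$ is a $1$-Lipschitz function of standard Gaussians. So, if $C_1$ is large and $u\ge C_1N^{2/3}$, concentration gives $\PP(|\chi_N|\ge u)\le2e^{-u^2N^{-1/3}/8}\le2e^{-cu}$. The range $2N^{2/3}\le u\le C_1N^{2/3}$ follows by monotonicity in $u$, after decreasing $c$.

For the lower bound, split off the trace to write $\Lambda_N=\Lambda^\circ_N+N^{-1/2}g$. Here $g$ is standard Gaussian and independent of $\Lambda^\circ_N\ge0$. Markov's inequality gives $\Lambda_N^\circ\le2C_0N^{1/2}$ with probability at least $1/2$. If also $g\le-2C_0N-uN^{1/3}$, then $\chi_N\le-u$. When $u>cN^{2/3}$, we have $2C_0N+uN^{1/3}\le Cu^{3/2}$, and the bound follows.
\end{proof}

\subsection{The lattice model}\label{s.lattice}
A \emph{dyadic length} is a number $2^{-k}n$ with $k\ge0$ an integer. Given a dyadic length $\eta$, consider the lattice $(\eta\Z\times\Z)\cap[0,n]^2$. Each horizontal edge $e$ carries a \emph{weight} $X_e$, the Brownian increment along it. The weights are independent centred Gaussians of variance $\eta$, and $X^0_e$ and $X^t_e$ have correlation $e^{-t}$. A lattice staircase is one whose list lies in $\eta\Z$. It uses one horizontal edge in each column that it crosses, and its energy is the sum of the weights of these edges. Almost surely, the lattice geodesic between any two ordered lattice points is unique. We mark the maxima, geodesics and overlap of this model with a subscript $\eta$. Clearly $M_\eta(p,q)\le M(p,q)$.

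Let $\omega(r)$ be the maximum of $|B_k(x)-B_k(y)|$ over $0\le k\le n$ and $x,y\in[0,n]$ with $|x-y|\le r$. For staircases in $[0,n]^2$,
\begin{equation}\label{e.round}
\text{moving each entry of the list by at most $r$ changes the energy by at most $2(n+1)\omega(r)$.}
\end{equation}
Thus $M_{n,\eta}\to M_n$ as $\eta\to0$, almost surely, and in $L^2$ by domination. Every limit point of the lists of $\Gamma_{n,\eta}$ is therefore the list of a geodesic, which by uniqueness is $\Gamma_n$. Overlap is a bounded continuous function of the two lists, so
\begin{equation}\label{e.limit}
\EE\,\Ov_{n,\eta}(t)\to\EE\,\Ov_n(t)\qquad\text{and}\qquad\Var M_{n,\eta}\to\Var M_n\qquad\text{as }\eta\to0.
\end{equation}

\section{Harmonic analysis and supercritical times: proving Theorem~\ref{t.mean}(2)}\label{s.super}

We follow Chatterjee \cite{Chatterjee}. View $M_{n,\eta}$ as a Lipschitz function of the standard Gaussian vector $\xi=\eta^{-1/2}X$. Its derivative in $\xi_e$ is $\eta^{1/2}\mathbf 1\{e\in\Gamma_{n,\eta}\}$ almost everywhere. Let $v_k$ be the variance of its component of degree $k$ in the Hermite expansion. The gradient of this component has degree $k-1$ and mean square norm $kv_k$. Hence
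\[
\EE\,\Ov_{n,\eta}(t)=\EE\big\langle\nabla M_{n,\eta}(\xi^0),\nabla M_{n,\eta}(\xi^t)\big\rangle=\sum_{k\ge1}ke^{-(k-1)t}v_k\le t^{-1}\Var M_{n,\eta},
\]
since $kte^{-kt}\le e^{-1}$ and $t\le1$. By \eqref{e.gue} and Lemma~\ref{l.tails}, $\Var M_n\le Cn^{2/3}$. Now \eqref{e.limit} gives $\EE\,\Ov_n(t)\le Cn^{2/3}/t=Cn/\tau$. \qed

\section{The static cost of avoiding the geodesic}\label{s.static}

In proving Theorem~\ref{t.mean}(1), we may assume that $t\le t_0$ for a small absolute constant $t_0$. Indeed, $\tau\ge t$, so for $t>t_0$ the bound holds once $C$ is large. From here to the end of that proof, we fix
\[
0<t\le\min\{t_0,n^{-1/3}\},\qquad\ell=A\log(1/t),\qquad\theta=\ell^{-24}.
\]
The absolute constant $A$ is chosen in Lemma~\ref{l.typical}, after which $t_0$ is decreased as needed. Note that $n\le t^{-3}$.

We work in the lattice model, with any mesh $\eta\le t^{12}/2$, and drop the subscript $\eta$. No constant will depend on $\eta$, and every dyadic length that we use will be a multiple of it. Points are lattice points, intervals have endpoints in $\eta\Z$, and edges are horizontal unless we say otherwise. We abbreviate $\Gamma=\Gamma_n$.

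For an interval $J\subseteq[0,n]$, let $\Gap(J)$ be the least value of $M_n-E(\pi)$ over staircases $\pi$ from $(0,0)$ to $(n,n)$ that share no edge with $\Gamma$ over $J$.

\begin{proposition}\label{p.gap}
If $|J|\ge t/2$ and $\delta>0$, then
\[
\PP\big(\Gap(J)<\delta\big)\le C\ell^{52}\,n^{1/6}|J|^{-1/2}\,\delta+t.
\]
\end{proposition}

The proof uses an inequality for concave functions and a union bound on energies. We combine these to treat detours whose endpoints lie in given windows, and then sum over the windows.

\subsection{A concave function is rarely small}

\begin{lemma}\label{l.concave}
Let $Y$ be a vector of independent centred Gaussians in $\R^m$. Let $K\subseteq\R^m$ be closed, convex and decreasing, with $\PP(Y\in K)>0$. Let $G:\R^m\to\R$ be concave, non-increasing in each coordinate, and non-negative on $K$. Then, for $\delta,s>0$,
\[
\PP\big(G(Y)<\delta\,\big|\,Y\in K\big)\le\frac{\delta}{s}\,\log\frac{e}{\PP(G(Y)\ge s)}.
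\]
\end{lemma}

\begin{proof}
We may assume that $\alpha=\delta/s<1$ and that $\beta=\PP(G(Y)\ge s)>0$. Put $K_u=K\cap\{G\ge u\}$. Since $G$ is concave and non-negative on $K$, we have $K_\delta\supseteq(1-\alpha)K+\alpha K_s$. Pr\'ekopa's inequality and then Harris' give
\[
\PP(Y\in K_\delta)\ge\PP(Y\in K)^{1-\alpha}\,\PP(Y\in K_s)^\alpha\ge\PP(Y\in K)\,\beta^\alpha.
\]
It remains to note that $1-\beta^\alpha\le\alpha\log(1/\beta)$.
\end{proof}

\subsection{All energies are typical}
Let $\Typ(u)$ be the event that, for all points $p\le q$,
\[
|M(p,q)-\mu(p,q)|\le u\big(\sigma(p,q)+t^2\big).
\]

\begin{lemma}\label{l.typical}
If $A$ is large enough, then $\PP(\Typ(u)^c)\le e^{-cu}\le t$ for all $u\ge\ell$.
\end{lemma}

\begin{proof}
Take a dyadic length $r\in(t^{12}/2,t^{12}]$. Let $\bar p$ be the point $p$ with its first coordinate rounded down to $r\Z$, and write $M_*$ for the maximum energy in the continuum model. There are at most $t^{-C}$ pairs $(\bar p,\bar q)$. By \eqref{e.gue}, Lemma~\ref{l.tails}, the reflection principle and a union bound, the inequalities
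\[
|M_*(\bar p,\bar q)-\mu(\bar p,\bar q)|\le u\,\sigma(\bar p,\bar q)\quad\text{for all }p\le q,\qquad\omega(r)\le ur^{1/2}
\]
hold except with probability $t^{-C}e^{-cu}$. If $A$ is large, this is at most $e^{-cu/2}$, which is at most $t$.

Suppose that they hold. A lattice staircase from $p$ to $q$ can be turned into a staircase from $\bar p$ to $\bar q$, and conversely, by moving each entry of its list by at most $r$. So \eqref{e.round} gives $|M(p,q)-M_*(\bar p,\bar q)|\le2(n+1)ur^{1/2}$. Rounding the endpoints changes $\mu$ by at most $2(n+1)^{1/2}r^{1/2}$ and $\sigma$ by at most $r^{1/2}$. The total error is at most $5(n+1)ur^{1/2}\le10ut^3\le ut^2$.
\end{proof}

Write $\gamma_{p,q}$ for the part of a staircase $\gamma$ between two of its points. Call $\gamma$ \emph{regular} if
\begin{equation}\label{e.regular}
|E(\gamma_{p,q})-\mu(p,q)|\le\ell\big(\sigma(p,q)+t^2\big)\qquad\text{for all }p\le q\text{ on }\gamma.
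\end{equation}
This property depends only on $\gamma$ and the weights along it. Let $\Reg$ be the event that $\Gamma$ is regular. Every part of $\Gamma$ is a geodesic, so $\Reg\supseteq\Typ(\ell)$, and $\PP(\Reg^c)\le t$.

\subsection{Detours with endpoints in given windows}
A \emph{detour} from a staircase $\gamma$ is a staircase $\pi$ between two points $p\le q$ of $\gamma$ that shares no edge with $\gamma$. Its \emph{cost} is $E(\gamma_{p,q})-E(\pi)$. For an interval $[a,b]\subseteq[0,n]$, we call $\pi$ an \emph{$(a,b)$-detour} if $p$ lies over $[a,a+\theta(b-a)]$ and $q$ lies over $[b-\theta(b-a),b]$. Let $G_{a,b}$ be the least cost of an $(a,b)$-detour from $\Gamma$, or $+\infty$ if there is none.

\begin{lemma}\label{l.window}
If $b-a\ge t/2$ and $\delta>0$, then
\[
\PP\big(G_{a,b}<\delta,\ \Reg\big)\le C\ell^3\,n^{1/6}(b-a)^{-1/2}\,\delta.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: conditioning.} Fix a staircase $\gamma$ from $(0,0)$ to $(n,n)$, and fix weights along it that make it regular. It suffices to bound the probability of $G_{a,b}<\delta$ conditionally on these weights and on $\Gamma=\gamma$. We may assume that $\gamma$ has an $(a,b)$-detour.

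Let $Y$ be the vector of the other weights, with its unconditioned Gaussian law. Up to a null event, $\Gamma=\gamma$ precisely when $Y$ lies in the set
\[
K=\big\{E(\pi)\le E(\gamma)\text{ for all staircases $\pi$ from $(0,0)$ to $(n,n)$}\big\}.
\]
This set is closed, convex and decreasing, and it has positive probability. Let $G(Y)$ be the least cost of an $(a,b)$-detour from $\gamma$. Each cost is a constant minus a sum of coordinates of $Y$, so $G$ is concave and non-increasing. It is non-negative on $K$, because a detour can be spliced into $\gamma$.

Let $p_0$ be the lowest point of $\gamma$ over $a$, and let $q_0$ be the highest over $b$. Write $L=b-a$, let $N$ be the number of levels of the journey from $p_0$ to $q_0$, and put
\[
\sigma_0=\sigma(p_0,q_0)\ge L^{1/2}(2n)^{-1/6}\ge t/2.
\]
By Lemma~\ref{l.concave} with $s=\sigma_0$, it is enough to prove the unconditioned bound
\begin{equation}\label{e.goal}
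\PP\big(G(Y)\ge\sigma_0\big)\ge e^{-C\ell^3}.
\end{equation}

\emph{Step 2: the end pieces fluctuate little.} Put $\rho=\ell^{-3}\sigma_0/10$. We claim that the endpoints $p$ and $q$ of every $(a,b)$-detour satisfy
\begin{equation}\label{e.ends}
\sigma(p_0,p)+t^2\le\rho\qquad\text{and}\qquad\sigma(q,q_0)+t^2\le\rho.
\end{equation}
Let the journey from $p_0$ to $p$ have width $\alpha L$, with $\alpha\le\theta$, and $N'$ levels. Suppose that $\alpha>0$, since otherwise $\sigma(p_0,p)=0$. Apply \eqref{e.regular} to the three terms of $E(\gamma_{p_0,q_0})=E(\gamma_{p_0,p})+E(\gamma_{p,q_0})$. Each error is at most $2\ell L^{1/2}$, so
\[
2(LN)^{1/2}\le2(\alpha LN')^{1/2}+2\big((1-\alpha)LN\big)^{1/2}+6\ell L^{1/2}.
\]
As $1-(1-\alpha)^{1/2}\ge\alpha/2$ and $N'\ge1$, we obtain $\alpha N^{1/2}\le8\ell(N')^{1/2}$. Therefore
\[
\frac{\sigma(p_0,p)}{\sigma_0}=\alpha^{1/2}\Big(\frac{N}{N'}\Big)^{1/6}\le2\ell^{1/3}\alpha^{1/6}\le2\ell^{-11/3}.
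\]
Also $t^2\le2t\sigma_0$. For small $t_0$, this gives the first bound in \eqref{e.ends}. The second is proved in the same way.

\emph{Step 3: one low energy makes every detour costly.} Extend $Y$ to a full environment by giving the edges of $\gamma$ fresh independent Gaussian weights of variance $\eta$. Write $\widetilde M$ for maximum energies in this environment. Let $\Low$ be the event that it satisfies $\Typ(\ell^4)$ and that
\[
\widetilde M(p_0,q_0)\le\mu(p_0,q_0)-2\ell\sigma_0.
\]
Lattice maxima are at most continuum ones. So \eqref{e.gue} and Lemmas~\ref{l.tails} and~\ref{l.typical} show that, for small $t_0$,
\[
\PP(\Low)\ge e^{-C\ell^3}-e^{-c\ell^4}\ge\tfrac12e^{-C\ell^3}.
\]

Suppose that $\Low$ occurs, and let $\pi$ be an $(a,b)$-detour from $p$ to $q$. Then $p_0\le p\le q\le q_0$. Put $m=\mu(p_0,q_0)-\mu(p_0,p)-\mu(q,q_0)$. The energy of $\pi$ involves only $Y$, so concatenation and \eqref{e.ends} give
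\[
E(\pi)\le\widetilde M(p_0,q_0)-\widetilde M(p_0,p)-\widetilde M(q,q_0)\le m-2\ell\sigma_0+2\ell^4\rho.
\]
For the fixed weights along $\gamma$, \eqref{e.regular} and \eqref{e.ends} give
\[
E(\gamma_{p,q})=E(\gamma_{p_0,q_0})-E(\gamma_{p_0,p})-E(\gamma_{q,q_0})\ge m-\ell\sigma_0-3\ell\rho.
\]
The cost of $\pi$ is thus at least $\ell\sigma_0-5\ell^4\rho=\ell\sigma_0/2\ge\sigma_0$. Hence $\Low$ implies that $G(Y)\ge\sigma_0$, which proves \eqref{e.goal}.
\end{proof}

\subsection{Summing over windows: the proof of Proposition~\ref{p.gap}}
Suppose that $\pi$ shares no edge with $\Gamma$ over $J$, and that $M_n-E(\pi)<\delta$. Let $[x,y]\supseteq J$ be the maximal interval over which the two staircases share no edge. They have a common point $p$ over $x$ and a common point $q$ over $y$, and $\pi_{p,q}$ is a detour. Its cost is less than $\delta$, because the parts of $\Gamma$ before $p$ and after $q$ are geodesics.

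Take the dyadic length $s$ with $s\le\theta(y-x)<2s$. Round $x$ down and $y$ up to multiples $a$ and $b$ of $s$. Then $\pi_{p,q}$ is an $(a,b)$-detour, so $G_{a,b}<\delta$. Moreover,
\[
J\subseteq[a,b]\subseteq[0,n],\qquad b-a\le4s/\theta,\qquad\theta t/4<s\le n.
\]
These constraints leave at most $C\ell$ choices for $s$, and then at most $C\theta^{-2}$ for $(a,b)$. So $(a,b)$ belongs to a deterministic family of at most $C\ell^{49}$ pairs, each with $b-a\ge|J|$. Sum the bound of Lemma~\ref{l.window} over this family, and add $\PP(\Reg^c)\le t$. \qed

\section{Subcritical times: proving Theorems~\ref{t.mean}(1) and~\ref{t.gh}}\label{s.sub}

\subsection{A proxy for a single block}
Let $I\subseteq[0,n]$ be an interval. Say that $X'$ is obtained from $X$ by \emph{updating $I$} if $X$ has the static law, the weights over $I$ are run under the dynamics for time $t$, and the others are left unchanged. Then $X'$ also has the static law. Primes will mark the objects that it determines.

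\begin{lemma}\label{l.proxy}
Let $I,J\subseteq[0,n]$ be intervals with disjoint interiors, with $|I|\le2|J|$ and $|J|\ge t/2$. If $X'$ is obtained from $X$ by updating $I$, then
\[
\PP\big(\Gamma\text{ and }\Gamma'\text{ share no edge over }J\big)\le C\ell^{53}\tau^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximum of $|M'(p,q)-M(p,q)|$ over points $p\le q$ that lie over the left and right endpoints of $I$ respectively. Over $I$, we may write
\[
X=\eta^{1/2}(\alpha U+\beta V),\qquad X'=\eta^{1/2}(\alpha U-\beta V),
\]
where $U$ and $V$ are independent standard Gaussian vectors, $\alpha^2=(1+e^{-t})/2$ and $\beta^2=(1-e^{-t})/2\le t/2$. Given $U$, the difference $M'(p,q)-M(p,q)$ is an odd function of $V$, so it has mean zero. A staircase across $I$ has $|I|/\eta$ edges, so this function has Lipschitz constant at most $2\beta|I|^{1/2}\le2(t|J|)^{1/2}$. By concentration and a union bound,
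\begin{equation}\label{e.delta}
\PP\big(\Delta\ge\ell(t|J|)^{1/2}\big)\le2(n+1)^2e^{-\ell^2/8}\le t.
\end{equation}

Form the proxy $\pi$ from $\Gamma'$ by replacing its crossing of $I$ with the $X$-geodesic between the same endpoints. The environments agree outside $I$, so the $X$-energy of $\pi$ is at least $M_n'-\Delta$. The same construction with the environments exchanged shows that $M'_n\ge M_n-\Delta$. Thus $E(\pi)\ge M_n-2\Delta$.

The proxy uses the same edges as $\Gamma'$ over $J$. So the event in the lemma implies that $\Gap(J)\le2\Delta$. By \eqref{e.delta} and Proposition~\ref{p.gap} with $\delta=2\ell(t|J|)^{1/2}$, its probability is at most $C\ell^{53}n^{1/6}t^{1/2}+2t$. Finally, $n^{1/6}t^{1/2}=\tau^{1/2}\ge t$.
\end{proof}

\subsection{Updating the blocks in turn: the proof of Theorem~\ref{t.mean}(1)}
Fix a column $[x,x+\eta]$ of the lattice, and a dyadic length $w\in(t/2,t]$. Divide $[0,n]$ into its intersections with the \emph{central block} $[x-w,x+w]$ and with the \emph{outer blocks}
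\[
[x+2^jw,\,x+2^{j+1}w]\qquad\text{and}\qquad[x-2^{j+1}w,\,x-2^jw],\qquad j\ge0.
\]
At most $C\ell$ of these intersections have positive length, and we discard the rest. Pass from $X^0$ to $X^t$ by replacing the weights over one block at a time, in any fixed order. Each step is an update in the above sense. If $\Gamma^0$ and $\Gamma^t$ use different edges in our column, then some step changes the geodesic's edge there. Consider one step, with block $I$, and with geodesics $\Gamma$ before it and $\Gamma'$ after it.

\emph{Outer blocks.} Let $J$ be the interval between $x$ and $I$, so that $|J|=2^jw\ge|I|$. Suppose that $\Gamma$ and $\Gamma'$ share an edge over $J$. If $I$ is to the right of $x$, then their parts from $(0,0)$ to this edge are geodesics for the same weights, and so they coincide. If $I$ is to the left, their parts from this edge to $(n,n)$ coincide. In both cases, they agree in our column. By Lemma~\ref{l.proxy}, the step therefore changes the edge with probability at most $C\ell^{53}\tau^{1/2}$.

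\emph{The central block.} Let $\kappa(x)$ be the probability that either $x>n-2w$ or the static geodesic has a vertical edge over $[x,x+2w]$. Except with probability $2\kappa(x)$, the interval $[x,x+2w]$ lies in $[0,n]$ and both $\Gamma$ and $\Gamma'$ are horizontal over it. If they then differ in our column, they share no edge over $J=[x+w,x+2w]$. By Lemma~\ref{l.proxy}, this step changes the edge with probability at most $C\ell^{53}\tau^{1/2}+2\kappa(x)$.

Summing over the blocks gives
\[
\PP\big(\Gamma^0\text{ and }\Gamma^t\text{ differ over }[x,x+\eta]\big)\le C\ell^{54}\tau^{1/2}+2\kappa(x).
\]
Now average over the columns. The left side becomes $\EE[1-n^{-1}\Ov_{n,\eta}(t)]$. A staircase has $n$ vertical edges, so the average of $\kappa(x)$ is at most $(n+1)(2w+\eta)/n\le6t\le6\tau^{1/2}$. Let $\eta\to0$, use \eqref{e.limit}, and recall that $\ell=A\log(1/t)$. \qed

\subsection{The proof of Theorem~\ref{t.gh}}
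{\bf(1).} Take any $d\in(0,1)$, and let $n_0=16$, so that $\log\log n\ge1$ for $n\ge n_0$. The case $t=0$ is trivial. Otherwise, the hypothesis on $t$ implies that $y=\log(1/\tau)\ge h\log\log n$. Also,
\[
\log(e/t)=1+\tfrac13\log n+y\le(1+y)\log n.
\]
By Theorem~\ref{t.mean}(1) and Markov's inequality,
\[
\PP\big(n^{-1}\Ov_n(t)<d\big)\le\frac{C}{1-d}\,(\log n)^{54}(1+y)^{54}e^{-y/2}\le C_d(\log n)^{54}e^{-y/4}\le C_d(\log n)^{54-h/4},
\]
where $C_d\ge1$ depends only on $d$. Since $\log n\ge e$, the choice $h=4(54+\lambda+\log C_d)$ makes this at most $(\log n)^{-\lambda}$.

{\bf(2).} Let $D$ be the constant in Theorem~\ref{t.mean}(2). Markov's inequality gives
\[
\PP\big(n^{-1}\Ov_n(t)>D\tau^{-1/2}\big)\le\tau^{-1/2}.
\]
This completes the proof. \qed

\end{document}
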